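\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\om{\omega}
\def\la{\lambda}
\def\eps{\epsilon}
\def\geo{\partial_{\infty}}

\title{Nonconical limit sets and Hilbert's hotel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich and Liu proved that the nonconical limit set can have Hausdorff dimension zero for an infinitely generated Fuchsian group, and that it has positive dimension for a class of finitely generated, geometrically infinite Kleinian groups. We give short proofs of both theorems. In the second one we obtain the optimal dimension $2$, which is due to Mj and Yang, from the Ahlfors finiteness theorem and the invariance of Haar measure. Tameness, ending laminations and model manifolds are not used.
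\end{abstract}

\maketitle

\section{Introduction}

Let $\Ga<\Isom(\H^n)$ be a Kleinian group, that is, a discrete subgroup, with limit set $\La(\Ga)\subset\geo\H^n$. A limit point $\xi$ is \emph{nonconical} if the geodesic rays ending at $\xi$ project to proper rays in $M=\Ga\backslash\H^n$, and is \emph{conical} otherwise. We write $\La_{nc}(\Ga)$ for the set of nonconical limit points and $\dim$ for Hausdorff dimension. The group $\Ga$ is \emph{of the first kind} if $\La(\Ga)=\geo\H^n$.

For geometrically finite groups $\La_{nc}(\Ga)$ is countable \cite{BM}, so its dimension is of interest only in the geometrically infinite case. Fern\'andez and Meli\'an \cite{FM} showed that it equals $1$ for torsion-free, geometrically infinite Fuchsian groups of the first kind. Bishop and Jones \cite{BJ2} showed that it equals $2$ for finitely generated, geometrically infinite groups in $\Isom(\H^3)$ which are not of the first kind and whose quotients have injectivity radius bounded away from zero; see \cite{Go} for a refinement. Kapovich and Liu then proved the following.

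\begin{theorem}[\cite{KL}]\label{thm:KL}
\begin{enumerate}
\item Some infinitely generated Fuchsian group $\Ga$ has $\dim\La_{nc}(\Ga)=0$.
\item Let $\Ga<\Isom(\H^3)$ be a finitely generated, geometrically infinite Kleinian group which is torsion-free and not free. If the injectivity radius of $M$ has a positive lower bound, then $\dim\La_{nc}(\Ga)>0$.
\end{enumerate}
\end{theorem}

Their proof of (2) reduces it to \cite{BJ2} by means of the tameness theorem, the covering theorem, the ending lamination theorem and the realization of end invariants. They expected the dimension to be $2$. Mj and Yang \cite{MY} confirmed this for all finitely generated, geometrically infinite groups. They use model manifolds to find a suitable geometric limit of $M$, count arcs in that limit, and assemble the arcs into a quasi-radial tree.

We give direct proofs of the following two theorems, which together contain Theorem \ref{thm:KL}.

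\begin{theorem}\label{thm:zero}
The involutions
$$\tau_j(z)=2j-\frac{2^{-j}}{z-2j},\qquad j=1,2,\dots,$$
generate an infinitely generated Fuchsian group $\Ga$ with $\dim\La_{nc}(\Ga)=0$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $\Ga<\Isom(\H^3)$ be a finitely generated, torsion-free, geometrically infinite Kleinian group. If the injectivity radius of $M$ has a positive lower bound, then $\dim\La_{nc}(\Ga)=2$.
\end{theorem}

Two more paragraphs, using the Margulis lemma, dispose of the hypothesis on the injectivity radius. This recovers the theorem of Mj and Yang and also gives a $3$-dimensional analogue of the theorem of Fern\'andez and Meli\'an.

\begin{theorem}\label{thm:general}
Let $\Ga<\Isom(\H^3)$ be a geometrically infinite Kleinian group which is either finitely generated, or torsion-free and of the first kind. Then $\dim\La_{nc}(\Ga)=2$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{thm:two}. In the frame bundle of $M$, we line up small disjoint balls $A_0,A_1,\dots$ along a ray in the convex core. As in Hilbert's hotel, we move the contents of each $A_j$ to $A_{j+1}$. This map preserves measure and leaves $A_0$ vacant. We alternate it with long random steps which also preserve measure. The vacancy acts as a source of mass, while the net flux through the boundary of the core is zero. Hence a positive measure set of trajectories goes to infinity without leaving a neighborhood of the core. The hotel moves points very little, so these trajectories follow geodesics, and their endpoints form a set of dimension close to $2$.

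Several ingredients are borrowed. The example in Theorem \ref{thm:zero} is a variant of the one in \cite{KL}, and its covering estimate goes back to Beardon \cite{Be}; a direct coding of limit points replaces the combination theorem. Bishop and Jones \cite{BJ1} played the small boundary of the convex core against its large volume to prove that $\dim\La(\Ga)=2$. Cantor sets built from trees of geodesic segments are used in \cite{BJ1,FM,MY}. Pushing mass to infinity along a ray is familiar from the work of Block and Weinberger \cite{BW}, and Lemma \ref{lem:escape} is a form of the wandering set argument behind Poincar\'e recurrence. What is new here is the use of the hotel to produce escaping geodesics.

\section{Background}

\subsection{Hyperbolic space}

We use the upper half-space model, and let $o$ be the point of height $1$ above the origin. The geodesic joining $a$ and $b$ is denoted $ab$, and $\bar N_r(A)$ is the closed $r$-neighborhood of $A$.

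\begin{lemma}\label{lem:track}
Let $E,F\subset\geo\H^n$ be disjoint compact sets, and let $\xi\ne\infty$ be a boundary point. Suppose that isometries $h_k$ satisfy $h_k^{-1}(\xi)\in E$ and $h_k^{-1}(\infty)\in F$, and that the points $h_k(o)$ have bounded height and leave every compact subset of $\H^n$. Then there are points $p_k\in\infty\xi$ such that $\sup_k d(p_k,h_k(o))<\infty$ and $p_k\to\xi$.
\end{lemma}

\begin{proof}
By compactness, the geodesics joining $E$ to $F$ all pass within a fixed distance of $o$. Applying $h_k$ gives $p_k$. The points $p_k$ lie on a vertical line, have bounded height and leave every compact set, so they tend to $\xi$.
\end{proof}

\subsection{Kleinian groups}\label{sec:klein}

Put $G=\mathrm{PSL}_2(\C)$. Passing to a subgroup of finite index changes neither $\La_{nc}(\Ga)$ nor geometric finiteness. So, using Selberg's lemma in the finitely generated case, we may assume in Theorems \ref{thm:two} and \ref{thm:general} that $\Ga$ is a torsion-free subgroup of $G$. It is nonelementary, being geometrically infinite.

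The \emph{convex core} $C\subset M$ is the quotient of the closed convex hull of $\La(\Ga)$. Let $M_\eta$ be the set of points of $M$ with injectivity radius at least $\eta$, where $\eta>0$ is smaller than half the Margulis constant. We use three classical facts, the last one only for Theorem \ref{thm:general}.

\begin{enumerate}
\item[(K1)] $\Ga$ is geometrically finite if and only if $C\cap M_\eta$ is compact. This is one of the equivalent definitions in \cite{Bo}.
\item[(K2)] If $\Ga$ is finitely generated and geometrically infinite, then $\partial C$, in its path metric, is a finite (possibly empty) union of complete hyperbolic surfaces of finite area, and the loops around their cusps represent parabolic elements of $\Ga$. This is the Ahlfors finiteness theorem \cite{Ah}, transferred to $\partial C$; see \cite[Chapter 8]{Th} and \cite{EM}.
\item[(K3)] $M_\eta$ is a connected submanifold with boundary. Indeed, by the Margulis lemma \cite[Chapter D]{BP}, its complement consists of tubes and cusp regions with disjoint closures, each bounded by a single torus or annulus.
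\end{enumerate}

The frame bundle of $M$ is $X=\Ga\backslash G$, with the proper projection $\pi(\Ga g)=\Ga g(o)$. Haar measure on $G$ is bi-invariant, so it induces a measure $m$ on $X$ which is invariant under right multiplication by $G$. We normalize it so that $\pi_*m=\vol$. We also fix a left-invariant Riemannian metric $d_G$ on $G$, and give $X$ the quotient metric.

\subsection{Measure-preserving injections}

We call an injection $T$ of a measure space into itself \emph{measure-preserving} if $T$ is measurable and takes each measurable set to a measurable set of the same measure. It need not be onto.

\begin{lemma}\label{lem:escape}
Let $T$ be a measure-preserving injection of $(Z,\mu)$, and let $W\subset Z$ be a measurable set with
$$\mu(W\setminus T^{-1}W)<\mu(W\setminus TW).$$
Then there is a set $P_\infty$ of positive measure whose forward orbits stay in $W$, and such that each set of finite measure is visited only finitely often by almost all of these orbits.
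\end{lemma}

\begin{proof}
Let $P_k$ be the set of $z\in W\setminus TW$ with $z,Tz,\dots,T^kz\in W$, and put $P_\infty=\bigcap_k P_k$. The sets $T^kP_k$ are pairwise disjoint. Indeed, if $T^kz=T^lz'$ with $z\in P_k$, $z'\in P_l$ and $k<l$, then $z=T^{l-k}z'\in TW$, a contradiction. Since $T^k(P_k\setminus P_{k+1})\subset W\setminus T^{-1}W$, we get
$$\mu(P_0\setminus P_\infty)=\sum_k\mu\big(T^k(P_k\setminus P_{k+1})\big)\le\mu(W\setminus T^{-1}W)<\mu(P_0).$$
Thus $\mu(P_\infty)>0$. If $\mu(K)<\infty$, then
$$\sum_k\mu(P_\infty\cap T^{-k}K)=\sum_k\mu(T^kP_\infty\cap K)\le\mu(K),$$
and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Hausdorff dimension}

We need the following case of the mass distribution principle.

\begin{lemma}\label{lem:mass}
Let $I$ be a set with $N\ge2$ elements, $\nu$ the uniform Bernoulli measure on $I^\Z$, and $\Om_0\subset I^\Z$ a set of positive measure. Let $0<\theta<1$. Suppose that $\xi:\Om_0\to\C$ satisfies $|\xi(\om)-\xi(\om')|\ge\theta^{k+1}$ whenever $k$ is the least nonnegative index with $\om_k\ne\om'_k$. Then
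$$\dim\xi(\Om_0)\ge\alpha:=\frac{\log N}{\log(1/\theta)}.$$
\end{lemma}

\begin{proof}
If $\diam V<\theta^k$, then all elements of $\xi^{-1}(V)$ agree in the positions $0,\dots,k-1$. So $\xi^{-1}(V)$ has outer measure at most $N^{-k}=\theta^{k\alpha}$. When $\diam V<1$, optimizing over $k$ gives the bound $(\diam V/\theta)^\alpha$. Hence every countable cover of $\xi(\Om_0)$ by such sets $V_i$ has $\sum_i(\diam V_i)^\alpha\ge\theta^\alpha\nu(\Om_0)>0$.
\end{proof}

\section{Proofs of the main results}

\noindent\textbf{Proof of Theorem \ref{thm:zero}.}
Put
$$B_j=\{z\in\C:|z-2j|\le2^{-j}\},\qquad F_j=\{z\in\C:|z-2j|\ge1\}\cup\{\infty\}.$$
The involution $\tau_j$ exchanges the disjoint sets $B_j$ and $F_j$, and it is $2^{-j}$-Lipschitz on $F_j\cap\C$. The set $F_j$ contains $o=\sqrt{-1}$ and every $B_l$ with $l\ne j$. So a reduced word beginning with $\tau_j$ maps $o$ and $\infty$ into $B_j$. It follows that $\Ga$ is discrete, that it is the free product of the infinitely many groups $\langle\tau_j\rangle$, and that $\La(\Ga)\subset\{\infty\}\cup\bigcup_jB_j$.

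Let $\xi\in\La(\Ga)\setminus\Ga(\infty)$. Define its \emph{code} $(j_0,j_1,\dots)$ by
$$\xi_0=\xi,\qquad \xi_n\in B_{j_n},\qquad \xi_{n+1}=\tau_{j_n}(\xi_n).$$
Consecutive entries of the code are distinct. With $w_n=\tau_{j_0}\cdots\tau_{j_{n-1}}$ and $n\ge 1$, we have
$$w_n^{-1}(\xi)\in B_{j_n},\qquad w_n^{-1}(\infty)\in B_{j_{n-1}}\subset F_{j_n},\qquad w_n(o)\in B_{j_0}.$$
If some entry occurs infinitely often, Lemma \ref{lem:track} applies to the corresponding $w_n$ and shows that $\xi$ is conical. So $j_n\to\infty$ if $\xi$ is nonconical. Therefore, for every $k$,
$$\La_{nc}(\Ga)\subset\Ga(\infty)\cup\Ga(L_k),$$
where $L_k$ is the set of points whose codes have all entries at least $k$.

Given $\alpha>0$, choose $k$ so that $\beta:=\sum_{j\ge k}2^{-j\alpha}<1$. For each $n$, the set $L_k$ is covered by the disks $w_n(B_{j_n})$ arising from the codes of its points. Such a disk has diameter at most $2\cdot2^{-(j_0+\dots+j_n)}$. The $\alpha$-th powers of these diameters sum to at most $2^\alpha\beta^{n+1}$, which tends to $0$. Thus $\dim L_k\le\alpha$. Since $\Ga$ is countable and $\alpha$ is arbitrary, $\dim\La_{nc}(\Ga)=0$. \qed

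\medskip
The other two theorems follow from a single proposition.

\begin{proposition}\label{prop:main}
Let $\Ga<G$ be a nonelementary torsion-free Kleinian group with convex core $C$. Suppose that:
\begin{enumerate}
\item[(a)] $\bar N_r(\partial C)$ has finite volume for every $r$;
\item[(b)] there is a proper path $\rho:[0,\infty)\to C$ along which the injectivity radius of $M$ is at least some $\eta\in(0,1]$.
\end{enumerate}
Then $\dim\La_{nc}(\Ga)=2$.
\end{proposition}

\begin{proof}
Let $D\subset\C$ be the closed unit disk, and put $Y=\pi^{-1}(\bar N_1(C))$. Choose $\eps>0$ so small that every $s\in G$ with $d_G(1,s)<4\eps$ satisfies
\begin{equation}\label{eq:small}
d(o,s(o))<\eta,\qquad s(D)\subset2D,\qquad |s(z)-s(w)|\ge\tfrac12|z-w|\quad(z,w\in D).
\end{equation}

\medskip\noindent\textbf{Step 1: The hotel.}
Lift $\rho$ to a proper path in $X$. Let $y_0$ be its initial point, and let $y_{j+1}$ be its last point in the closed $2\eps$-ball about $y_j$. Then $d(y_j,y_{j+1})=2\eps$, and $d(y_i,y_j)\ge2\eps$ for $i\ne j$. So the open $\eps$-balls $A_j=y_jU$ are disjoint, where $U$ is the open $\eps$-ball about $1\in G$. By (b) and the first condition in \eqref{eq:small}, each map $u\mapsto y_ju$ is injective on $U$, and $A_j\subset Y$.

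Define $\sigma:X\to X$ by
$$\sigma(y_ju)=y_{j+1}u\quad(u\in U,\ j\ge0),\qquad \sigma(x)=x\quad\big(x\notin\textstyle\bigcup_jA_j\big).$$
This is a measure-preserving injection which fixes $X\setminus Y$ pointwise and maps $Y$ onto $Y\setminus A_0$. It moves points by less than $4\eps$, so we can write $\sigma(x)=x\,s(x)$ with $s(x)\in G$ satisfying \eqref{eq:small}.

\medskip\noindent\textbf{Step 2: Escaping trajectories.}
Fix an integer $q\ge2$, and put
$$\la=\frac1{20q},\qquad I=\{5\la(a+b\sqrt{-1}):a,b=0,\dots,q-1\}.$$
For $c\in I$, let $g_c(z)=c+\la z$. The $q^2$ disks $g_c(2D)$ lie in $\frac12D$, and any two of them are at distance at least $\la$.

Let $\Om=I^\Z$, with the uniform Bernoulli measure $\nu$ and the left shift $S$. Give $Z=X\times\Om$ the measure $\mu=m\times\nu$, and let $\sigma$ act on the first factor. Define
$$R(x,\om)=(xg_{\om_0},S\om),\qquad T=\sigma\circ R,\qquad W=Y\times\Om.$$
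Then $R$ is a measure-preserving bijection and $T$ is a measure-preserving injection.

For $g\in G$, consider the flux
$$\Phi(g)=m\{x\in Y:xg\notin Y\}.$$
It is finite by (a), because the set in question projects into $\bar N_{1+d(o,g(o))}(\partial C)$. Moreover, $\Phi(g)=\Phi(g^{-1})$. To see this, choose a rotation $\kappa\in G$ about $o$ which takes $g(o)$ to $g^{-1}(o)$. Then $\pi(x\kappa)=\pi(x)$ and $\pi(x\kappa g)=\pi(xg^{-1})$. So $x\mapsto x\kappa$ maps the set defining $\Phi(g^{-1})$ onto the set defining $\Phi(g)$.

By the properties of $\sigma$,
$$W\setminus T^{-1}W=W\setminus R^{-1}W,\qquad W\setminus TW=(A_0\times\Om)\sqcup\sigma(W\setminus RW).$$
Consequently,
$$\mu(W\setminus T^{-1}W)=\frac1{q^2}\sum_{c\in I}\Phi(g_c)<m(A_0)+\frac1{q^2}\sum_{c\in I}\Phi(g_c^{-1})=\mu(W\setminus TW).$$
Apply Lemma \ref{lem:escape} to the sets $K\times\Om$, with $K$ running through a compact exhaustion of $X$, and then apply Fubini's theorem. We obtain a point $x_0=\Ga f\in X$ and a set $\Om_0\subset\Om$ of positive measure with the following property. For $\om\in\Om_0$, the first coordinates $x_k$ of $T^k(x_0,\om)$ stay in $Y$ and leave every compact subset of $X$.

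\medskip\noindent\textbf{Step 3: Endpoints.}
For $\om\in\Om_0$ we have $x_k=\Ga fh_k$, where
$$h_k=\varphi_0\varphi_1\cdots\varphi_{k-1},\qquad \varphi_k=g_{\om_k}\,s(x_kg_{\om_k}).$$
Note that $h_k$ depends only on $\om_0,\dots,\om_{k-1}$. By \eqref{eq:small},
\begin{equation}\label{eq:phi}
\varphi_k(D)\subset g_{\om_k}(2D)\subset\tfrac12D,\qquad |\varphi_k(z)-\varphi_k(w)|\ge\tfrac\la2|z-w|\quad(z,w\in D).
\end{equation}
So the disks $h_k(D)$ are nested. Choose $\xi=\xi(\om)$ in their intersection. We claim that $f(\xi)\in\La_{nc}(\Ga)$.

We have $h_k^{-1}(\xi)\in\varphi_k(D)\subset\frac12D$ and $h_k^{-1}(\infty)\notin D$. The point $h_k(o)$ lies on the hemisphere bounded by $h_k(\partial D)\subset D$, so its height is at most $1$. These points leave every compact set, because the $x_k$ do. Lemma \ref{lem:track} therefore gives points $p_k\to\xi$ on $\infty\xi$ at bounded distance from $h_k(o)$.

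The distances $d(h_k(o),h_{k+1}(o))=d(o,\varphi_k(o))$ are bounded. Hence the segments $f(p_kp_{k+1})$, which cover the ray $f(p_0\xi)$, project into balls of a fixed radius about the points $\pi(x_k)$. Since these points leave every compact set, the ray projects properly to $M$. Since $x_k\in Y$, the points $f(p_k)$ stay at bounded distance from the convex hull of $\La(\Ga)$, so their limit $f(\xi)$ lies in $\La(\Ga)$. This proves the claim.

\medskip\noindent\textbf{Step 4: Dimension.}
Let $\om,\om'\in\Om_0$, and let $k$ be the least nonnegative index at which they differ. They give the same $h_k$, and $h_k^{-1}$ takes $\xi(\om)$ into $g_{\om_k}(2D)$ and $\xi(\om')$ into $g_{\om'_k}(2D)$. These disks are at distance at least $\la$, so \eqref{eq:phi} yields
$$|\xi(\om)-\xi(\om')|\ge(\la/2)^k\la\ge(40q)^{-(k+1)}.$$
M\"obius maps preserve Hausdorff dimension, so by Lemma \ref{lem:mass},
$$\dim\La_{nc}(\Ga)\ge\dim\xi(\Om_0)\ge\frac{2\log q}{\log(40q)}.$$
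Now let $q\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:two}.}
The lower bound on the injectivity radius excludes parabolic elements. So $\partial C$ is compact by (K2), which gives (a). By (K1), the closed convex set $C$ is noncompact. It therefore contains a minimizing geodesic ray, obtained as a limit of longer and longer minimizing segments from a fixed point of $C$. This gives (b), and Proposition \ref{prop:main} applies. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:general}.}
We check (a) and (b) again. If $\Ga$ is of the first kind, $\partial C$ is empty. Otherwise, by (K2), $\partial C$ is the union of a compact set and finitely many cusps. Each cusp lies in a bounded neighborhood of a sequence of points $z_j$, where $z_j$ is at depth $j$ in the cusp and lies on a parabolic loop of length $\ell_j=O(e^{-j})$. The powers of this parabolic element with exponents in $[0,1/\ell_j]$ move a lift $\tilde z_j$ by at most $1$. So every point of the ball $B(z_j,r)\subset M$ has at least $1/\ell_j$ preimages in $B(\tilde z_j,r+1)$, and
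$$\vol B(z_j,r)\le\ell_j\vol B(\tilde z_j,r+1).$$
Summing over $j$ proves (a).

Fix $\eta\le1$ as in Section \ref{sec:klein}. The injectivity radius tends to $0$ in the cusps of $\partial C$, so $\partial C\cap M_\eta$ is compact. Let $Q$ be this set together with one point of $C\cap M_\eta$. By (K1), there are points $v_j\in(C\cap M_\eta)\setminus Q$ leaving every compact set. By (K3), we can join $Q$ to $v_j$ by a shortest path in $M_\eta$. This path meets $Q$ only at its initial point, so it cannot cross $\partial C$, and it lies in $C$. The path metric of $M_\eta$ is proper, so a subsequence of these paths converges to a minimizing ray of $M_\eta$ contained in $C$. This ray is proper in $M$, which proves (b). \qed

\end{document}
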